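\documentclass[12pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Smoothness of approximation processes]{Smoothness of approximation
processes: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the sharp inequalities of Kolomoitsev and Tikhonov
between the $K$-functional of a function and the smoothness of its best
approximants. The proof works directly from the definitions of uniform
convexity and uniform smoothness. It covers approximation from convex sets,
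where the original argument has a gap. The same elementary lemma yields the
corresponding inequalities for Fourier means, without Littlewood--Paley theory.
\end{abstract}

\maketitle

\section{Introduction}

The smoothness of a function can be read off both from the rate at which it is
approximated and from the growth of the derivatives of its approximants. The
model case is that of the best trigonometric approximants $T_n^*$ of
$f\in L_p(\T)$. Here the Nikolskii--Stechkin inequality and a result of Zhuk
and Natanson give
$$
2^{-nr}\|(T_{2^n}^*)^{(r)}\|_p\lesssim \omega_r(f,2^{-n})_p
\lesssim \sum_{k=n+1}^\infty 2^{-kr}\|(T_{2^k}^*)^{(r)}\|_p ;
$$
see \cite[Sections~1 and~5]{KT} for the history and references.

Kolomoitsev and Tikhonov \cite{KT} found the sharp form of these estimates.
For a space $X$, a space of smooth functions $Y\subset X$, and an approximation
process $P_n$, it reads
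\begin{equation}\label{main}
\begin{split}
\bigg(\sum_{k=n+1}^\infty 2^{-k\alpha\tau}\|P_{2^k}(f)\|_Y^\tau\bigg)^{\frac1\tau}
&\lesssim K(f,2^{-n\alpha};X,Y)\\
&\lesssim
\bigg(\sum_{k=n+1}^\infty 2^{-k\alpha\theta}\|P_{2^k}(f)\|_Y^\theta\bigg)^{\frac1\theta}.
\end{split}
\end{equation}
For $X=L_p$, $1<p<\infty$, the exponents are $\tau=\max(2,p)$ and
$\theta=\min(2,p)$; their optimality is discussed in \cite[Section~9]{KT}.

Their main theorem, \cite[Theorem~2.1]{KT}, gives \eqref{main} for best
approximants from convex sets in $\tau$-uniformly convex and $\theta$-uniformly
smooth spaces. Its proof takes Xu's characterizations of such spaces \cite{Xu},
passes to Gateaux derivatives, and applies the Kolmogorov criterion. It then
uses Hardy's inequality and a theorem on realizations of $K$-functionals. The
companion result for the de la Vall\'ee Poussin means, \cite[Theorem~3.2]{KT},
is obtained by a separate and longer computation with two Littlewood--Paley
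equivalences.

Our aim is to derive both theorems from one elementary lemma on pairs of
vectors. For best approximants, we apply it to a midpoint to get the left-hand
inequality in \eqref{main}, and to a reflected point to get the right-hand one.
No outside result is used. For convex sets other than subspaces, the estimate
that is summed in \cite{KT} to get the right-hand inequality can fail
(Remark~\ref{gap}). We obtain a valid estimate by replacing the error of best
approximation with the distance to small dilates of the approximating set. For
Fourier means, the lemma and a choice of signs take the place of the square
functions.

Several ingredients are borrowed. The plan of summing a telescoping series, with
the Bernstein inequality applied to $P_{2^k}(f)-P_{2^{k-1}}(f)$ and the Jackson
inequality to $P_{2^k}(f)$, comes from \cite{KT}. Lemma~\ref{two} is a form of
well-known inequalities, see \cite[(1.1), (1.2), and Remark~3.3]{DP}. The
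midpoint argument is the classical proof of uniqueness of best approximants;
for quantitative uniqueness results see \cite{PS}. Reflection is a standard way
to use the modulus of smoothness, see, e.g., \cite[Lemma~3.1]{Iv}, and the
choice of signs goes back to Kadec \cite{Ka}. Ditzian and Prymak \cite{DP}
earlier used the geometry of the norm in place of Littlewood--Paley theory to
prove sharp Jackson inequalities. We have not seen the dilation argument
elsewhere.

Section~\ref{best} treats best approximants and Section~\ref{fourier} treats
Fourier means. We write $F\lesssim G$ if $F\le CG$ with a constant $C$ that
depends only on the fixed data (spaces, exponents, cut-off functions, and
constants in the hypotheses), and $F\asymp G$ if $F\lesssim G\lesssim F$.
Results of \cite{KT} are quoted from its arXiv version.

\section{$K$-functionals and best approximants}\label{best}

Let $X$ be a space with norm $\|\cdot\|$ and let $Y\subset X$ be a linear
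subspace with a seminorm $\|\cdot\|_Y$. Put
$$
K(f,t)=K(f,t;X,Y)=\inf_{g\in Y}\big(\|f-g\|+t\|g\|_Y\big).
$$
Let $0\in G_1\subset G_2\subset\dots\subset Y$ be convex sets such that
$G_n=-G_n$ and $\bigcup_nG_n$ is dense in $X$. By $P_n(f)$ we denote a point of
$G_n$ nearest to $f$; as in \cite{KT}, it is assumed to exist. For a fixed
$\alpha>0$ and all $n\in\N$, consider the Jackson, Bernstein, and realization
inequalities
\begin{gather}
\dist(g,G_n)\le c_1n^{-\alpha}\|g\|_Y,\qquad g\in Y,\label{J}\\
\|g-h\|_Y\le c_2n^\alpha\|g-h\|,\qquad g,h\in G_n,\label{Be}\\
\inf_{g\in G_n}\big(\|f-g\|+n^{-\alpha}\|g\|_Y\big)\le c_3K(f,n^{-\alpha}),
\qquad f\in X.\label{R}
\end{gather}

The space $X$ is $\tau$-uniformly convex, $\tau>1$, if for some $c>0$
\begin{equation}\label{uc}
c\|x-y\|^\tau\le 1-\Big\|\frac{x+y}2\Big\|
\qquad\text{whenever }\|x\|=\|y\|=1.
\end{equation}
It is $\theta$-uniformly smooth, $\theta>1$, if for some $c>0$
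\begin{equation}\label{us}
\frac{\|x+y\|+\|x-y\|}2-1\le c\|y\|^\theta
\qquad\text{whenever }\|x\|=1.
\end{equation}
We first remove the normalization from these definitions.

\begin{lemma}\label{two}
Let $x,y\in X$.

{\rm (A)} If $X$ is $\tau$-uniformly convex and $\|y\|\le\|x\|$, then
$$
\|x-y\|^\tau\lesssim\|x\|^\tau-\Big\|\frac{x+y}2\Big\|^\tau .
$$

{\rm (B)} If $X$ is $\theta$-uniformly smooth, $b\ge0$, and
$\|x+y\|\le\|y\|+b$, then
$$
\|x\|^\theta\le b^\theta+\max(1,c\theta)\,\|x-y\|^\theta .
$$
\end{lemma}

\begin{proof}
The case $x=0$ is trivial, so by homogeneity let $\|x\|=1$.

(A) Put $d=1-\frac12\|x+y\|\in[0,1]$. Since $0\le 1-\|y\|\le2d$, there is a
unit vector $y'$ with $\|y-y'\|\le2d$. By \eqref{uc},
$c\|x-y'\|^\tau\le 1-\frac12\|x+y'\|\le 2d$. Hence
$\|x-y\|^\tau\lesssim d\le1-(1-d)^\tau$.

(B) We may assume that $\|x-y\|<1$. Then $r=\|x+y\|>1$, and \eqref{us} for the
vectors $(x+y)/r$ and $(x-y)/r$ gives
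$$
1-b\le\|x\|+\|y\|-r\le cr^{1-\theta}\|x-y\|^\theta\le c\|x-y\|^\theta .
$$
It remains to use $1-b^\theta\le\theta(1-b)$.
\end{proof}

The following is \cite[Theorem~2.1]{KT}, where all of \eqref{J}--\eqref{R} are
assumed in both parts.

\begin{theorem}\label{thbest}
Let $f\in X$ and $n\in\N$.

{\rm (A)} If $X$ is $\tau$-uniformly convex and \eqref{Be}, \eqref{R} hold, then
$$
\bigg(\sum_{k=n+1}^\infty 2^{-k\alpha\tau}\|P_{2^k}(f)\|_Y^\tau\bigg)^{\frac1\tau}
\lesssim K(f,2^{-n\alpha}).
$$

{\rm (B)} If $X$ is $\theta$-uniformly smooth and \eqref{J} holds, then
$$
K(f,2^{-n\alpha})\lesssim
\bigg(\sum_{k=n+1}^\infty 2^{-k\alpha\theta}\|P_{2^k}(f)\|_Y^\theta\bigg)^{\frac1\theta}.
$$
\end{theorem}

\begin{proof}
Write $g_k=P_{2^k}(f)$ and $a_k=2^{-k\alpha}\|g_k\|_Y$.

(A) By \eqref{Be}, $a_k\le2^{-\alpha}a_{k-1}+c_2\|g_k-g_{k-1}\|$. Take
$\ell_\tau$-norms over $n<k\le N$, move the terms with $a_k$, $k>n$, to the
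left, and let $N\to\infty$. Since $2^{-\alpha}<1$, this gives
\begin{equation}\label{rec}
\Big(\sum_{k>n}a_k^\tau\Big)^{\frac1\tau}\lesssim
a_n+\Big(\sum_{k>n}\|g_k-g_{k-1}\|^\tau\Big)^{\frac1\tau}.
\end{equation}
The midpoint of $g_{k-1}$ and $g_k$ lies in $G_{2^k}$, so it is no closer to
$f$ than $g_k$ is. Thus Lemma~\ref{two}(A) with $x=f-g_{k-1}$ and $y=f-g_k$
yields
$$
\|g_k-g_{k-1}\|^\tau\lesssim\|f-g_{k-1}\|^\tau-\|f-g_k\|^\tau ,
$$
and the right-hand side of \eqref{rec} is $\lesssim a_n+\|f-g_n\|$. For every
$g\in G_{2^n}$ we have $\|g_n-g\|\le2\|f-g\|$, whence, by \eqref{Be},
\begin{equation}\label{first}
a_n+\|f-g_n\|\le2^{-n\alpha}\|g\|_Y+(2c_2+1)\|f-g\|.
\end{equation}
Taking the infimum over $g$ and using \eqref{R}, we obtain (A).

(B) The sets $sG_{2^k}$ contain $0$ and shrink as $s$ decreases, so the limit
$$
e_k=\lim_{s\to+0}\dist(f,sG_{2^k})
$$
exists and $\|f-g_k\|\le e_k\le\|f\|$. Applying \eqref{J} to $g/s$, we get
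\begin{equation}\label{Js}
\dist(g,sG_{2^k})\le c_12^{-k\alpha}\|g\|_Y,\qquad g\in Y,\quad s>0.
\end{equation}
In particular, $e_k\le\|f-g\|+c_12^{-k\alpha}\|g\|_Y$. Since $Y$ is dense,
$e_k\to0$.

Let $0<s<1$, $u\in sG_{2^{k-1}}$, and $v\in sG_{2^k}$. Reflect $u$ in the point
$g_k$ and put $x=f-u$, $y=f-(2g_k-u)$. By convexity and symmetry, the point
$z=(1-s)g_k+\frac12(v-u)$ belongs to $G_{2^k}$. Since
$2(f-z)=y+(f-v)+2sg_k$,
$$
\|x+y\|=2\|f-g_k\|\le2\|f-z\|\le\|y\|+\|f-v\|+2s\|g_k\|.
$$
Hence, by Lemma~\ref{two}(B),
$$
\dist(f,sG_{2^{k-1}})^\theta\le\|x\|^\theta
\le\big(\|f-v\|+2s\|g_k\|\big)^\theta+C\|g_k-u\|^\theta .
$$
Take the infimum over $v$ and $u$, use \eqref{Js} for $g=g_k$ at level $k-1$,
and let $s\to+0$. We obtain
\begin{equation}\label{step}
e_{k-1}^\theta-e_k^\theta\lesssim a_k^\theta .
\end{equation}
Summation gives $e_{n+1}^\theta\lesssim\sum_{k\ge n+2}a_k^\theta$. This proves
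(B), because
$K(f,2^{-n\alpha})\le\|f-g_{n+1}\|+2^\alpha a_{n+1}\le e_{n+1}+2^\alpha a_{n+1}$.
\end{proof}

\begin{remark}\label{gap}
If the $G_n$ are subspaces, then $e_k=\|f-g_k\|$ and no dilation is needed.
Indeed, $2g_k-u\in G_{2^k}$, so Lemma~\ref{two}(B) applies at once with
$b=\|f-g_k\|$.

In \cite{KT}, estimate \eqref{step} is used with $\|f-g_k\|$ in place of $e_k$
for all convex $G_n$. It is deduced from the vanishing of a directional
derivative of the norm. For a convex set, however, the Kolmogorov criterion
gives only the sign of this derivative, which suffices for (A) but not for (B).
For example, let $X=Y=\R$, $\theta=2$, and
$$
G_n=\{0\}\quad(n<8),\qquad G_8=[-1,1],\qquad G_n=\R\quad(n>8).
$$
Then \eqref{J}--\eqref{R} hold with $c_1=c_3=8^\alpha$ and $c_2=1$. For $f>1$
we have $a_3=8^{-\alpha}$, whereas $|f-g_2|^2-|f-g_3|^2=2f-1$ is unbounded.
\end{remark}

\begin{remark}
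(i) Every norm satisfies \eqref{us} with $\theta=c=1$, and the proof of (B)
remains valid for this value. Also, \eqref{first} and \eqref{R} give
$a_k\lesssim K(f,2^{-k\alpha})$ for every norm. Thus, under
\eqref{J}--\eqref{R}, inequalities \eqref{main} hold in any normed space with
$\tau=\infty$ and $\theta=1$.

(ii) For $1<p<\infty$, every $L_p$ space is $\max(2,p)$-uniformly convex and
$\min(2,p)$-uniformly smooth \cite[p.~63]{LT}. Hence Theorem~\ref{thbest}
gives \eqref{main} in $L_p$ with these exponents.
\end{remark}

\section{Smoothness of Fourier means}\label{fourier}

\subsection{Multipliers and dyadic blocks}

We work in the setting of \cite[Section~3]{KT}. Let $L_{p,w}$ be the Lebesgue
space on a domain $\mathcal D$ with weight $w$, and let $Q$ be a self-adjoint
operator in $L_{2,w}$ with eigenvalues $0\le\lambda_0<\lambda_1<\cdots$, where
$\lambda_j\asymp j^\sigma$ for $j\ge1$ and some $\sigma>0$. The eigenspaces are
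assumed to be finite-dimensional, to lie in every $L_{p,w}$, and to span a
dense subspace of $L_{p,w}$ for $p<\infty$. Denote by $A_j$ the corresponding
orthogonal projections. A sequence $\mu$ defines the multiplier
$T_\mu f\sim\sum_j\mu_jA_jf$, and $Q^\gamma$ corresponds to
$\mu_j=\lambda_j^\gamma$.

\begin{assumption}\label{H}
There is $\ell_0\ge0$ such that the bounds on the finite differences
\begin{equation}\label{hor}
|\Delta^\ell\mu_j|\le A(j+1)^{-\ell},\qquad j\ge0,\quad 0\le\ell\le\ell_0,
\end{equation}
imply $\|T_\mu f\|_{p,w}\le C(A,p)\|f\|_{p,w}$ for all $1<p<\infty$.
\end{assumption}

Fix $1<p<\infty$ and $\gamma>0$. We use the notation of Section~\ref{best} with
$\alpha=\sigma\gamma$ and
$$
X=L_{p,w},\qquad Y=\{g\in X:\ Q^\gamma g\in X\},\qquad
\|g\|_Y=\|Q^\gamma g\|_{p,w}.
$$
Let $\eta\in C^\infty[0,\infty)$ be a real function equal to $1$ on $[0,1/2]$
and to $0$ on $[1,\infty)$. The de la Vall\'ee Poussin means
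$\eta_Nf=\sum_j\eta(j/N)A_jf$ satisfy
\begin{equation}\label{prod}
\eta_{2^i}\eta_{2^k}=\eta_{2^k}\eta_{2^i}=\eta_{2^k},\qquad i>k.
\end{equation}
The setting of \cite{KT} also includes the realization estimate
\begin{equation}\label{real}
\|f-\eta_Nf\|+N^{-\alpha}\|\eta_Nf\|_Y\lesssim K(f,N^{-\alpha}),
\qquad f\in X,\quad N\in\N,
\end{equation}
which is quoted there from \cite[Theorem~7.1]{Di}. We take it as given too. Its
special cases are the Bernstein and Jackson inequalities
\begin{equation}\label{BJ}
\|\eta_Nh\|_Y\lesssim N^\alpha\|h\|,\qquad
\|g-\eta_Ng\|\lesssim N^{-\alpha}\|g\|_Y .
\end{equation}

\begin{remark}
In all the examples of \cite[Section~3]{KT}, $\lambda_j$ is a polynomial in
$j$, and then \eqref{real} follows directly from Assumption~\ref{H}. By the
Leibniz rule, the sequences $\eta(j/N)$, $N^{-\alpha}\lambda_j^\gamma\eta(j/N)$,
and $N^\alpha\lambda_j^{-\gamma}(1-\eta(j/N))$ (the last taken as $0$ at $j=0$)
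satisfy \eqref{hor} uniformly in $N$. So the $\eta_N$ are uniformly bounded on
$X$ and on $Y$, and \eqref{BJ} holds. Applying these bounds to the two terms of
$f=(f-g)+g$, $g\in Y$, gives \eqref{real}.
\end{remark}

Put $U_k=\eta_{2^k}-\eta_{2^{k-1}}$, $k\ge1$. In place of the Littlewood--Paley
theorem we use the following version of the familiar embedding
$L_p\subset B^0_{p,\max(2,p)}$.

\begin{lemma}\label{blocks}
Let Assumption~\ref{H} hold, $1<p<\infty$, and $\tau=\max(2,p)$. Then
$$
\sum_{k=1}^\infty\|U_kf\|_{p,w}^\tau\lesssim\|f\|_{p,w}^\tau,
\qquad f\in L_{p,w}.
$$
\end{lemma}

\begin{proof}
Let $S_0=0$ and $S_k=S_{k-1}+\varepsilon_kU_kf$, where the sign
$\varepsilon_k=\pm1$ is chosen to maximize $\|S_k\|$. Since $L_{p,w}$ is
$\tau$-uniformly convex, Lemma~\ref{two}(A) with $x=S_k$ and
$y=S_{k-1}-\varepsilon_kU_kf$ gives
$\|U_kf\|^\tau\lesssim\|S_k\|^\tau-\|S_{k-1}\|^\tau$. Hence
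$\sum_{k\le N}\|U_kf\|^\tau\lesssim\|S_N\|^\tau$.

Now $S_N=T_\mu f$, where $\mu_j=M(j)$ and
$$
M(\xi)=\sum_{k=1}^N\varepsilon_k\big(\eta(2^{-k}\xi)-\eta(2^{1-k}\xi)\big).
$$
The $k$-th term is supported in $[2^{k-2},2^k]$, and its $\ell$-th derivative
is $O(2^{-k\ell})$. Therefore $|M^{(\ell)}(\xi)|\lesssim(1+\xi)^{-\ell}$ for
$\ell\le\ell_0$, uniformly in $N$ and in the signs. So \eqref{hor} holds and
$\|S_N\|\lesssim\|f\|$.
\end{proof}

\subsection{The de la Vall\'ee Poussin means}

We can now prove \cite[Theorem~3.2]{KT}.

\begin{theorem}\label{thVP}
Let Assumption~\ref{H} and \eqref{real} hold, $1<p<\infty$, $\tau=\max(2,p)$,
and $\theta=\min(2,p)$. Then, for $f\in L_{p,w}$ and $n\in\N$,
\begin{equation}\label{VL}
\bigg(\sum_{k=n+1}^\infty2^{-k\alpha\tau}
\|Q^\gamma\eta_{2^k}f\|_{p,w}^\tau\bigg)^{\frac1\tau}\lesssim K(f,2^{-n\alpha})
\end{equation}
and
\begin{equation}\label{VR}
K(f,2^{-n\alpha})\lesssim\bigg(\sum_{k=n+1}^\infty2^{-k\alpha\theta}
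\|Q^\gamma\eta_{2^k}f\|_{p,w}^\theta\bigg)^{\frac1\theta}.
\end{equation}
\end{theorem}

\begin{proof}
Write $g_k=\eta_{2^k}f$ and $a_k=2^{-k\alpha}\|g_k\|_Y$, so that
$g_k-g_{k-1}=U_kf$. The operator identities below follow from \eqref{prod}.

Since $U_kf=\eta_{2^{k+1}}U_kf$, \eqref{BJ} gives
$\|U_kf\|_Y\lesssim2^{k\alpha}\|U_kf\|$, and therefore \eqref{rec} holds for
the present $g_k$. For $k>n$ we have $U_kf=U_k(f-g_{n-1})$. Thus, by
Lemma~\ref{blocks} and \eqref{real},
$$
\Big(\sum_{k>n}a_k^\tau\Big)^{\frac1\tau}\lesssim a_n+\|f-g_{n-1}\|
\lesssim K(f,2^{-(n-1)\alpha})\le2^\alpha K(f,2^{-n\alpha}),
$$
which is \eqref{VL}.

For $k\ge2$, the symmetric finite-rank operator
$W_k=U_{k-1}+U_k+U_{k+1}=\eta_{2^{k+1}}-\eta_{2^{k-2}}$ satisfies $W_kU_k=U_k$.
Let $p'=p/(p-1)$ and $\|h\|_{p',w}\le1$. The exponent conjugate to $\theta$ is
$\max(2,p')$, so H\"older's inequality and Lemma~\ref{blocks} in $L_{p',w}$ give
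$$
|\langle g_N-g_{n+1},h\rangle|
=\bigg|\sum_{k=n+2}^N\langle U_kf,W_kh\rangle\bigg|
\lesssim\Big(\sum_{k\ge n+2}\|U_kf\|^\theta\Big)^{\frac1\theta}.
$$
By \eqref{real} and the density of $Y$, $g_N\to f$ in $X$. Hence the same bound
holds for $\|f-g_{n+1}\|$. Finally, $U_kf=U_kg_{k+1}$, so by \eqref{BJ}
$$
\|U_kf\|\le\|g_{k+1}-\eta_{2^k}g_{k+1}\|+\|g_{k+1}-\eta_{2^{k-1}}g_{k+1}\|
\lesssim a_{k+1}.
$$
Together with $K(f,2^{-n\alpha})\le\|f-g_{n+1}\|+2^\alpha a_{n+1}$, this
proves \eqref{VR}.
\end{proof}

\subsection{Other Fourier means}

For completeness, we include the passage to general means, which is the same as
in \cite[Theorem~3.3]{KT}. Let $\psi$ vanish outside $[0,1]$ and put
$\Psi_Nf=\sum_j\psi(j/N)A_jf$.

\begin{corollary}
Let the conditions of Theorem~\ref{thVP} hold.

{\rm (A)} If the operators $\Psi_{2^k}$ are uniformly bounded on $L_{p,w}$,
then \eqref{VL} holds with $\Psi_{2^k}$ in place of $\eta_{2^k}$.

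{\rm (B)} If $\psi$ has no zeros in $[0,2^{-m}]$ for some $m\in\N$ and the
operators
$$
\widetilde\Psi_{2^k}f=\sum_{j\le2^k}\frac{\eta(2^{-k}j)}{\psi(2^{-k-m}j)}A_jf
$$
are uniformly bounded on $L_{p,w}$, then \eqref{VR} holds with $\Psi_{2^k}$ in
place of $\eta_{2^k}$.
\end{corollary}

\begin{proof}
We have $\Psi_{2^k}=\Psi_{2^k}\eta_{2^{k+1}}$ and
$\eta_{2^k}=\widetilde\Psi_{2^k}\Psi_{2^{k+m}}$, and these operators commute
with $Q^\gamma$. Hence $\|\Psi_{2^k}f\|_Y\lesssim\|\eta_{2^{k+1}}f\|_Y$ in
case~(A), and $\|\eta_{2^k}f\|_Y\lesssim\|\Psi_{2^{k+m}}f\|_Y$ in case~(B).
Now apply Theorem~\ref{thVP}.
\end{proof}

\end{document}
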